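# Heterogeneous ensembles of Brownian particles with the propagator of a Lévy walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-law displacement distributions can be produced by long flights, as in Lévy Walks (LWs), or by differences among particles. Sliusarenko et al. showed that a Heterogeneous Ensemble of Brownian Particles (HEBP) with truncated diffusivity has finite energy and resembles a LW over an intermediate range of distances. They proposed the scaling of moments as a way to tell the two apart. We replace this resemblance by an asymptotic identity.

For superdiffusive LWs whose velocities are Gaussian mixtures of bounded variance, we construct an explicit HEBP with the same velocity law. It is built from linear Langevin equations obeying the fluctuation–dissipation theorem. We prove that, in any dimension:

(i) the ratio of the two position densities tends to one uniformly over the stable centre, the power-law range and the ballistic tail;

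(ii) all fractional moments agree to leading order, prefactors included;

(iii) for Maxwellian velocities, agreement extends to $|x|=o(t^{3/2})$, and no Maxwellian ensemble of stationary Gaussian velocity processes reaches distances of order $t^{3/2}$.

The construction also gives untruncated stable limits at finite energy, with independent stability and scaling indices. An inequality for two consecutive displacements separates heterogeneity from LWs.

## 1. Introduction

Superdiffusion is commonly described by a scaling $x\sim t^\delta$ with $\delta>1/2$, a tail index $\alpha$ of the position Probability Density Function (PDF), and a moment spectrum $\langle|x|^q\rangle\sim t^{\lambda(q)}$. These quantities are often used to infer the mechanism of transport. It is therefore important to know whether different mechanisms can produce the same PDF.

*Heterogeneity and the energy cost of heavy tails*

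In the HEBP approach, a superposition of Ornstein–Uhlenbeck velocities gives long-range correlations, and a random diffusivity gives a non-Gaussian PDF [1–3]. Bender et al. [4] later derived a broad family of such randomly scaled Gaussian processes from a particle system.

A random amplitude multiplies velocity and position alike, so a stable position PDF obtained in this way requires infinite energy. Sliusarenko et al. [1] restored finite energy by truncating the diffusivity. Their PDF is no longer stable, and its moments are monoscaling. Ślęzak, Metzler and Magdziarz [5] observed that randomizing friction or memory, instead of amplitude, keeps the velocity Maxwellian while making the position non-Gaussian. We use that idea.

*How close can heterogeneity come to a Lévy walk?*

A superdiffusive LW has a stable centre on the scale $t^{1/\alpha}$ [6]. On the scale $t$ it is described by the infinite density of Rebenshtok et al. [7], which is explained by a single long flight [8].

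Parts of this picture have been reproduced by other means. Variation among individuals can imitate a Lévy flight [9]. The slicer map and the fly-and-die model have a ballistic branch of moments, but their centre does not spread (see [10]). Ornstein–Uhlenbeck superpositions can be biscaling when driven by jump noise [11]. Langevin models of Lévy motion have also been built with multiplicative noise [12] or a random clock [13].

To our knowledge, no linear model with thermal noise and frozen parameters has been shown to reproduce the LW propagator. We construct one and determine how far into the tail such agreement can extend.

Section 2 introduces the model. Section 3 compares it with LWs and states the main theorems. Section 4 discusses the consequences for data analysis. The longer proofs are in the appendices.

## 2. Heterogeneous ensemble with a random time scale

### 2.1. Preliminary considerations

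We work in dimension $d\ge1$, set $x(0)=0$, and write
$$\mathcal G(x,\sigma)=(2\pi\sigma^2)^{-d/2}e^{-|x|^2/2\sigma^2}.$$
Variances and correlations refer to one Cartesian component. From here on, $f\sim g$ means $f/g\to1$.

Consider $N$ independent Brownian particles of total mass $M$, each of mass $M/N$, in equilibrium at temperature $T$:
$$\frac{dv_j}{dt}=-\frac{v_j}{\tau_j}+\sqrt{2D_j}\,\xi_j(t),\qquad \tau_jD_j=\frac{k_BT}{M/N}.\tag{1}$$
The $\xi_j$ are Gaussian white noises, and the second equality is the fluctuation–dissipation relation. Put $b^2=k_BT/M$ and $\tau_j=\tau_*/r_j$, where the $r_j$ are drawn independently from a law $\rho$.

The centre-of-mass velocity is Gaussian, with correlation $b^2N^{-1}\sum_je^{-r_j|t|/\tau_*}$. As $N\to\infty$, the law of large numbers gives the stationary Gaussian process $v$ with correlation
$$b^2C(|t|/\tau_*),\qquad C(t)=\int_0^\infty e^{-rt}\rho(dr).\tag{2}$$
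This is the centre-of-mass construction of [3]. A HEBP is an ensemble of such processes, with $x(t)=\int_0^tv\,ds$ and with parameters drawn once for each trajectory. In [1], $\tau_*$ is fixed and $b^2$ is proportional to the random diffusivity. Here $\tau_*$ will be random.

The superposition is needed. If each trajectory has a single relaxation time, then $x(t)/\sqrt t$ converges in law, whatever the distribution of the parameters.

### 2.2. Model description

Fix $1<\gamma<2$ and define $\Phi(t)\ge0$ by
$$\Phi+\Phi^\gamma=t.\tag{3}$$
Let $f_\gamma$ be the extremal stable density with $\int e^{\lambda z}f_\gamma(z)\,dz=e^{\lambda^\gamma}$ for $\operatorname{Re}\lambda\ge0$.

**Lemma 1.** *The function*
$$\rho(r)=r^{1-2/\gamma}f_\gamma'\big(-r^{1-1/\gamma}\big),\qquad r>0,\tag{4}$$
*is a probability density. Its Laplace transform is*
$$C=\tfrac12(\Phi^2)''=(2-\gamma)\Phi'^2+(\gamma-1)\Phi'^3.\tag{5}$$

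The proof is in Appendix A. We adopt (4) as the distribution of relaxation rates. Integrating (2) twice shows that, given $(b,\tau_*)$, the position is Gaussian with standard deviation
$$\sigma_t=b\,\tau_*\Phi(t/\tau_*).\tag{6}$$
The ensemble PDF is therefore, at every time,
$$p_{\rm E}(x,t)=\langle\mathcal G(x,\sigma_t)\rangle .$$
The velocity law does not involve $\tau_*$. Hence $\tau_*$ may have a heavy tail at no cost in energy.

### 2.3. Stable limits without a cut-off

For $0<\alpha<2$ and $c>0$, let $A$ be the positive stable variable with
$$\langle e^{-sA}\rangle=e^{-cs^{\alpha/2}}.\tag{7}$$

**Proposition 1.** *Let $0<\alpha<2$ and $1/2<\delta<1$ be arbitrary. Take $\gamma=1/\delta$, $b=1$ and $\tau_*=A^{1/(2-2\delta)}$. Then the velocity is Maxwellian and all positive moments of the position are finite. As $\lambda\to\infty$,*
$$\lambda^{-\delta}x(\lambda t)\Rightarrow\sqrt A\,B_\delta(t)$$
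*in the space of continuous paths on any bounded interval. Here $B_\delta$ is a standard fractional Brownian motion independent of $A$. The limit is $\alpha$-stable.*

*Proof.* Equations (3) and (6) give $\sigma_t+(\sigma_t/\sqrt A)^{1/\delta}=t$. Thus $\sigma_t\le\min(t,\sqrt A\,t^\delta)$ and $\sigma_t/t^\delta\to\sqrt A$. The bound $\sigma_t\le t$ gives finite moments.

Given $A$, the rescaled process is Gaussian with stationary increments, so its covariance converges to that of $\sqrt A B_\delta$. Its increments have variance at most $A|t-s|^{2\delta}$. Since $2\delta>1$, Kolmogorov's criterion gives tightness. Averaging over $A$ proves the convergence, and stability follows from (7). ∎

The independence of $\alpha$ and $\delta$ found in [1] is thus retained, with an exact stable limit and no maximum diffusivity.

## 3. Comparison with Lévy walk models

### 3.1. The walk and its matching ensemble

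The LW begins a flight at time zero. Flight $i$ lasts a Waiting Time (WT) $\theta_i>0$ and has constant velocity $b_iZ_i$, where $Z_i$ is a standard Gaussian vector. The three sequences $(\theta_i)$, $(b_i)$, $(Z_i)$ are i.i.d. and mutually independent. We assume
$$\Psi(y):=P(\theta>y)\sim ay^{-\alpha},\qquad a>0,\quad 1<\alpha<2.\tag{8}$$
This is the superdiffusive range $2<\mu<3$ of [1], with $\mu=\alpha+1$.

The law $\pi$ of $b$ is supported in $(0,1]$ and has finite negative moments of all orders. The upper bound $1$ only fixes the unit of speed. Maxwellian velocities correspond to $b\equiv1$. The continuous-velocity walk of [1] is also included, since there $b^2$ has a truncated one-sided stable law. Set
$$\bar\theta=\langle\theta\rangle,\qquad\kappa=a/\bar\theta,\qquad\beta=\langle b^\alpha\rangle,\qquad c=\kappa\beta\,\Gamma(1-\alpha/2).$$

The **matching ensemble** has $\gamma=\alpha$, and its parameters are drawn as follows.

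1. Draw $W=A^{-\alpha/2}$, with $A$ as in (7). Its density is $cM_{\alpha/2}(cw)$, where $M_\nu$ is the Mainardi function [14]. This density is bounded and continuous, and all its positive moments are finite. Since $M_\nu(0)=1/\Gamma(1-\nu)$, it equals $\kappa\beta$ at $w=0$.
2. Define $w_0$ by $P(W<w_0)=\beta/2$. If $W<w_0$, draw $b$ from $b^\alpha\pi(db)/\beta$. Otherwise draw it from $(1-b^\alpha/2)\pi(db)/(1-\beta/2)$.
3. Set $\tau_*=(b^\alpha W)^{-1/(\alpha-1)}$.

The marginal law of $b$ is $\pi$, so the ensemble and the walk have exactly the same velocity PDF at all times. For Maxwellian velocities, step 2 simply gives $b=1$. Equation (6) becomes
$$\frac{\sigma_t}{b}+W\sigma_t^\alpha=t.\tag{9}$$

This equation explains the choice (3). It says that $\sigma_t>y$ exactly when $W<(t-y/b)y^{-\alpha}$. In the walk, $t-y/b$ is the time available for starting a flight of duration $y/b$. The probability of so long a flight is proportional to $b^\alpha y^{-\alpha}$.

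### 3.2. Equivalence of the propagators

Let $p_{\rm LW}$ be the position PDF of the walk. We say that a PDF $p$ *matches the walk up to distance $r_t$* if
$$\lim_{t\to\infty}\ \sup_{|x|\le r_t}\left|\frac{p(x,t)}{p_{\rm LW}(x,t)}-1\right|=0 .$$

**Theorem 1.** *Under the assumptions of Section 3.1, the matching ensemble has the following properties.*

*(a) It matches the walk up to distance $Vt$, for every $V<\infty$.*

*(b) If $b\equiv1$, it matches the walk up to any distance $r_t=o(t^{3/2})$.*

*(c) Both models satisfy*
$$\langle|x(t)|^q\rangle\sim\begin{cases}\langle|Z|^q\rangle\langle A^{q/2}\rangle\,t^{q/\alpha},&-d<q<\alpha,\\[1mm](\alpha-1)\kappa\langle|v|^\alpha\rangle\,t\ln t,&q=\alpha,\\[1mm]\dfrac{\kappa q\langle|v|^q\rangle}{(q-\alpha)(q-\alpha+1)}\,t^{q+1-\alpha},&q>\alpha.\end{cases}\tag{10}$$

*(d) The total variation distance between the two PDFs tends to zero, as does the difference of their Shannon entropies.*

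The proof is in Appendices B and C. For the one-dimensional walk, the last line of (10) agrees with the formula of [7]. The new statement is that a stationary linear Langevin ensemble shares these asymptotics.

Both PDFs are at most $\mathcal G(x,t)$ when $|x|\ge\sqrt d\,t$. Part (b) therefore covers every point at which either density is not exponentially small in $t$.

### 3.3. Optimality

By a *Gaussian ensemble* we mean any model in which, given frozen random parameters, the velocity components are i.i.d. centred stationary Gaussian processes with a continuous correlation function. This class contains all HEBPs and the superstatistical generalized Langevin equations of [5]. We call the ensemble *Maxwellian* if the conditional velocity variance is always $1$.

**Theorem 2.** *Consider a walk with $b\equiv1$ and $\Psi(y)\sim ay^{-\alpha}$, now for any $\alpha>1$. Let $\epsilon>0$.*

*(a) No Maxwellian Gaussian ensemble matches the walk up to distance $\epsilon t^{3/2}$.*

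*(b) If $\alpha>2$, no Maxwellian HEBP matches the walk up to distance $t^{1+\epsilon}$. If $\alpha>3$, no Maxwellian Gaussian ensemble does.*

The proof is in Appendix D. The spatial range in Theorem 1(b) is thus optimal, and that statement cannot be extended to $\alpha>2$.

### 3.4. A two-time inequality

The two models can be separated using two consecutive displacements, $X_1=x(t)$ and $X_2=x(2t)-x(t)$. Following the use of characteristic functions in codifference methods [15], define
$$\Xi(k,t)=\langle\cos(k\cdot X_1)\cos(k\cdot X_2)\rangle-\langle\cos(\sqrt2\,k\cdot X_1)\rangle .$$

**Proposition 2.** *Every Gaussian ensemble has $\Xi(k,t)\ge0$ for all $k$ and $t$. For the walks of Section 3.1 and $k\neq0$,*
$$\Xi(kt^{-1/\alpha},t)\to e^{-2z}-e^{-2^{\alpha/2}z}<0,\qquad z=c\,(|k|^2/2)^{\alpha/2}.$$

*Proof.* Given the parameters of an ensemble, $X_1$ and $X_2$ have a common variance $\sigma^2$ and some covariance $s$. The conditional value of $\Xi$ is $e^{-|k|^2\sigma^2}[\cosh(|k|^2s)-1]\ge0$.

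For the walk, the pair is Gaussian given all $(\theta_i,b_i)$. Appendix B shows that its conditional covariance matrix, divided by $t^{2/\alpha}$, converges in law to $\operatorname{diag}(A,A')$, where $A'$ is an independent copy of $A$. The limit of $\Xi$ is therefore $\langle e^{-|k|^2A/2}\rangle^2-\langle e^{-|k|^2A}\rangle$, which (7) evaluates. ∎

## 4. Discussion and concluding remarks

A HEBP with the relaxation spectrum (4) and a random time scale has the following properties:

1. It has finite energy and finite position moments, and each constituent obeys the fluctuation–dissipation relation.
2. It admits an untruncated stable limit for every $\alpha\in(0,2)$ and $\delta\in(1/2,1)$.
3. With the parameters of Section 3.1, it has the velocity law of a LW and, asymptotically, its propagator, moments and diffusion entropy.
4. In the Maxwellian case, its range of agreement with the LW is the largest possible.

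Reference [1] suggests choosing a LW model when the data follow the LW biscaling law. That criterion excludes the particular ensemble studied there, but by Theorem 1 it does not exclude heterogeneity. Indeed, by part (d), any test based on a fixed number of independent samples of $x(t)$ becomes no better than chance as $t\to\infty$.

The sign of $\Xi$ is a usable alternative. It involves only bounded observables and needs no fitted exponent. A negative value rules out every Gaussian ensemble.

The results have three limits. First, they concern walks that begin a flight at time zero, and we have not treated aged walks. Second, the walk with velocities $\pm1$ is not covered, since no Gaussian ensemble has that velocity law. Third, the limit $N\to\infty$ is taken before $t\to\infty$. At finite $N$ each trajectory eventually diffuses normally, as observed in [1]; joint limits for related aggregates are studied in [16].

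## Appendix A. The relaxation spectrum

Let $\psi(\lambda)=\lambda+\lambda^\gamma$. There is a Lévy process $Y_r$ without positive jumps such that $\langle e^{\lambda Y_r}\rangle=e^{r\psi(\lambda)}$, namely a stable process plus unit drift. For such a process, the inverse $\Phi$ of $\psi$ is the Laplace exponent of the subordinator of first-passage times [17, Theorem VII.1]. Hence $\Phi'$ is completely monotone.

From $\Phi'=(1+\gamma\Phi^{\gamma-1})^{-1}$ we obtain $\Phi\Phi''=-(\gamma-1)(\Phi'^2-\Phi'^3)$. This gives the second equality in (5). Both coefficients there are positive, and products of completely monotone functions are completely monotone. So $\frac12(\Phi^2)''$ is completely monotone, with value $1$ at $t=0$. By Bernstein's theorem [18], it is the Laplace transform of a probability measure.

It remains to identify this measure. The density of $Y_r$ is $p_r(z)=r^{-1/\gamma}f_\gamma((z-r)r^{-1/\gamma})$, so (4) equals $rp_r'(0)$. Fourier inversion gives, for $t>0$,
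$$\int_0^\infty e^{-rt}\rho(r)\,dr=-\int_0^\infty\frac{re^{-rt}}{2\pi i}\int_{-i\infty}^{i\infty}\lambda e^{r\psi(\lambda)}d\lambda\,dr=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\lambda\,d\lambda}{(t-\psi(\lambda))^2}.$$
The double integral converges absolutely, because $\operatorname{Re}\psi=-|\cos(\pi\gamma/2)||\lambda|^\gamma$ on the contour and $\gamma>1$.

In the closed right half-plane, $\operatorname{Im}\psi(\lambda)$ has the sign of $\operatorname{Im}\lambda$. The only pole there is thus $\lambda=\Phi(t)$. We close the contour on the right. An arc of radius $R$ contributes $O(R^{2-2\gamma})$, so the expression equals the residue
$$\frac1{\psi'(\Phi)^2}-\frac{\Phi\,\psi''(\Phi)}{\psi'(\Phi)^3}=\Phi'^2+\Phi\Phi''.$$
Uniqueness of Laplace transforms proves Lemma 1. ∎

## Appendix B. Both models as Gaussian mixtures

Below, $K$ denotes constants that may change from line to line. Let $t_n=\theta_1+\dots+\theta_n$, with $t_0=0$. The time spent in flight $i$ before time $t$ is $\Delta_i=\min(\theta_i,(t-t_{i-1})_+)$. Given all $(\theta_i,b_i)$, the position of the walk is Gaussian. Therefore
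$$p_{\rm LW}(x,t)=\langle\mathcal G(x,\Sigma_t)\rangle,\qquad\Sigma_t^2=\sum_ib_i^2\Delta_i^2 .$$
This representation is elementary and appears, for exponential WTs, in [19].

Put $L_t=\max_i\Delta_i$ and $U(s)=\sum_{n\ge0}P(t_n<s)$. By the elementary renewal theorem, $U(s)\sim s/\bar\theta$ and $U(s)\le K(1+s)$ for $s\ge0$. Define
$$\Lambda(u)=\kappa\int b^\alpha(1-u/b)_+\,\pi(db).$$
This function is continuous and nonincreasing on $[0,\infty)$. It equals $\kappa\beta$ at $0$ and vanishes for $u\ge1$.

**Lemma 2.** *Let $R_t$ be either $\sigma_t$ or $\Sigma_t$. Then $0<R_t\le t$, and:*

*(P1) $R_t/t^{1/\alpha}\Rightarrow\sqrt A$.*

*(P2) $\sup_{t\ge1}\langle(R_t/t^{1/\alpha})^{-p}\rangle<\infty$ for every $p>0$.*

*(P3) $P(R_t>y)\le Kty^{-\alpha}$ for $t\ge1$ and $y>0$.*

*(P4) If $t\to\infty$ and $y/t^{1/\alpha}\to\infty$, then $P(R_t>y)=ty^{-\alpha}[\Lambda(y/t)+o(1)]$.*

*Proof for the ensemble.* By (9), $\sigma_t\le(t/W)^{1/\alpha}=o(t)$. Hence $W\sigma_t^\alpha/t\to1$, which is (P1).

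One of the two terms in (9) is at least $t/2$. Thus $t^{1/\alpha}/\sigma_t\le\max(2/b,(2W)^{1/\alpha})$ for $t\ge1$, which gives (P2).

Finally,
$$P(\sigma_t>y)=P\big(W<(t-y/b)_+\,y^{-\alpha}\big).\tag{11}$$
The bounded density of $W$ gives (P3). On $\{W<w_0\}$, the variable $b$ is independent of $W$ and has law $b^\alpha\pi/\beta$. Together with $P(W<w)\sim\kappa\beta w$ as $w\to0$, this gives (P4).

*Proof for the walk.*

**(P1) and its two-time version.** We have $P(b^2\theta^2>z)\sim a\beta z^{-\alpha/2}$. By the stable limit theorem [18], a sum of $\lfloor st/\bar\theta\rfloor$ terms $b_i^2\theta_i^2$, divided by $t^{2/\alpha}$, converges in law to $s^{2/\alpha}A$.

Let $n=t/\bar\theta$ and fix a small $\epsilon>0$. By the law of large numbers, the following hold with probability tending to one:

- Flights with $i\le(1-\epsilon)n$ lie in $[0,t]$.
- Flights with $(1+\epsilon)n<i\le(2-\epsilon)n$ lie in $[t,2t]$.
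- Every other flight meeting $[0,2t]$ has index within $\epsilon n$ of $n$ or $2n$.

The sums over the first two index sets are independent. The rescaled sum over the third converges in law to $(4\epsilon)^{2/\alpha}A$, and it bounds all remaining contributions to the variances and covariance of $(X_1,X_2)$. Letting $\epsilon\to0$ proves (P1) and the convergence used in Proposition 2.

**(P2).** Let $S$ be the starting time of the first flight longer than $y$, and put $s=\Psi(y)/(4\bar\theta)$. Markov's inequality gives $sy\le1/4$, so $e^{s\theta}\le1+2s\theta$ on $\{\theta\le y\}$. Hence $\langle e^{s\theta};\theta\le y\rangle\le1-\Psi(y)/2$. Summing a geometric series,
$$\langle e^{sS}\rangle=\frac{\Psi(y)}{1-\langle e^{s\theta};\theta\le y\rangle}\le2 .$$
Since $L_t\le y$ implies $S\ge t-y$, we get
$$P(L_t\le y)\le3e^{-t\Psi(y)/4\bar\theta}.$$

Choose $y_0>0$ with $\Psi(y_0)\ge1/2$. For $y\ge y_0$ we have $\Psi(y)\ge y^{-\alpha}/K$. For $y<y_0$, the event $L_t\le y$ forces the first $\lceil t/y\rceil-1$ WTs to be at most $y$, which has probability at most $2^{1-t/y}$. Together these bounds give
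$$P(L_t\le zt^{1/\alpha})\le Ke^{-1/(Kz)},\qquad 0<z\le1,\quad t\ge1 .$$
Jensen's inequality with weights $\Delta_i^2/\sum_j\Delta_j^2$ gives $\langle\Sigma_t^{-p}\rangle\le\langle b^{-p}\rangle\langle L_t^{-p}\rangle$. This proves (P2).

**(P3).** Put $\zeta_i=\min(b_i\Delta_i/y,1)^2$ and $m=\langle\min(\theta/y,1)^2\rangle$. Since $\alpha<2$, we have $m\le Ky^{-\alpha}$. Conditioning at the start of each flight gives $\langle\sum_i\zeta_i\rangle\le U(t)m$. Given the first $i$ flights, the same bound holds for the conditional mean of $\sum_{j>i}\zeta_j$. Therefore
$$\Big\langle\sum_i\zeta_i\Big\rangle\le Kty^{-\alpha},\qquad\Big\langle\sum_{i\ne j}\zeta_i\zeta_j\Big\rangle\le K(ty^{-\alpha})^2.\tag{12}$$
The event $\Sigma_t>y$ implies $\sum_i\zeta_i\ge1$, so (P3) follows.

**(P4).** This is a form of the single-big-jump principle [8], which we prove directly. Let $J(y)$ count the indices with $b_i\Delta_i>y$. That inequality holds exactly when $\theta_i>y/b_i$ and $t_{i-1}<t-y/b_i$. Hence
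$$\langle J(y)\rangle=\int U(t-y/b)\,\Psi(y/b)\,\pi(db).\tag{13}$$
Now $U(s)=s_+/\bar\theta+o(t)$ uniformly for $s\le t$, and $\Psi(y/b)\sim ab^\alpha y^{-\alpha}$ uniformly for $b\le1$. Thus $\langle J(y)\rangle=ty^{-\alpha}[\Lambda(y/t)+o(1)]$.

For the lower bound, use $P(\Sigma_t>y)\ge P(J\ge1)\ge\langle J\rangle-\frac12\langle J(J-1)\rangle$. Since $J(J-1)\le\sum_{i\ne j}\zeta_i\zeta_j$, the last term is $o(ty^{-\alpha})$ by (12).

For the upper bound, suppose that $\Sigma_t>y$ and $J((1-\epsilon)y)=0$. Then $\sum_i\zeta_i>1$ and every $\zeta_i\le1-\epsilon$, so $\sum_{i\ne j}\zeta_i\zeta_j\ge\epsilon$. Consequently
$$P(\Sigma_t>y)\le\langle J((1-\epsilon)y)\rangle+K\epsilon^{-1}(ty^{-\alpha})^2.$$
Let $t\to\infty$ and then $\epsilon\to0$, using the uniform continuity of $\Lambda$. ∎

The next lemma treats distances beyond the ballistic scale.

**Lemma 3.** *Let $b\equiv1$ and $\ell=t^3/|x|^2$. Suppose that $t\to\infty$, $\ell/t\to0$ and $\liminf\ell>0$. Then*
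$$p_{\rm LW}(x,t)\sim\frac{a\,t^{-\alpha}}{1-\langle e^{-\theta/\ell}\rangle}\,\mathcal G(x,t),\qquad p_{\rm E}(x,t)\sim\kappa\ell\,t^{-\alpha}\mathcal G(x,t).\tag{14}$$
*The first formula holds for every $\alpha>1$.*

*Proof.* Put $Q_t(w)=t^\alpha P(R_t>t-w)$. We first show that both models satisfy
$$Q_t(w)\le K(1+w)(1-w/t)^{-2\alpha},\qquad0<w<t.\tag{15}$$
For the ensemble this follows from (11), which also gives $Q_t(w)\sim\kappa w$ when $w/t\to0$.

For the walk, $\Sigma_t^2\le tL_t$. So $\Sigma_t>t-w$ implies $L_t>(t-w)^2/t\ge t-2w$, and (13) gives (15).

We also have $L_t^2\le\Sigma_t^2\le L_t^2+(t-L_t)^2$. For $w\le t/4$, the event $\Sigma_t>t-w$ therefore implies $L_t^2>(t-w)^2-4w^2$. It follows that $L_t>t-w'$, where $w'=w+4w^2/(t-w)$. At most one $\Delta_i$ exceeds $t/2$, so (13) yields
$$U(w)\Psi(t-w)\le P(\Sigma_t>t-w)\le U(w')\Psi(t-w').$$
Thus $Q_t(w)\sim aU(w)$ whenever $w/t\to0$ and $w$ tends to infinity or to a positive continuity point of $U$.

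Now put $\chi=t/\ell=|x|^2/t^2$ and $u=1-s/\chi$. Integration by parts gives
$$\frac{t^\alpha p(x,t)}{\mathcal G(x,t)}=\int_0^\chi k_\chi(s)\,Q_t(\ell s)\,ds,\qquad k_\chi(s)=\Big(u^{-3}-\frac d{\chi u}\Big)u^{-d}e^{-\chi(u^{-2}-1)/2}.$$
As $\chi\to\infty$, $k_\chi(s)\to e^{-s}$. With $z=(u^{-2}-1)/2$, we have $z\ge s/\chi$ and $u^{-j}\le e^{jz}$ for $j>0$. Hence $0\le k_\chi(s)u^{-2\alpha}\le e^{-s/2}$ once $\chi\ge2(d+3+2\alpha)$.

Pass to a subsequence on which $\ell$ has a limit in $(0,\infty]$. After division by $\ell$, (15) allows dominated convergence. For the ensemble, the integral is asymptotic to $\kappa\ell$. For the walk, it is asymptotic to
$$a\int_0^\infty e^{-s}U(\ell s)\,ds=\frac a{1-\langle e^{-\theta/\ell}\rangle}.\qquad∎$$

## Appendix C. Proof of Theorem 1

**(a) and (b).** It suffices to prove $p_{\rm E}/p_{\rm LW}\to1$ along every sequence $(x,t)$ in the stated region with $t\to\infty$. Both PDFs are radial. After passing to a subsequence, one of three cases holds.

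*Case 1: $x/t^{1/\alpha}\to z\in\mathbb R^d$.* Since $\mathcal G(\cdot,\sigma)\le\sigma^{-d}$, (P2) gives uniform integrability. By (P1), both models satisfy
$$t^{d/\alpha}p(x,t)\to\langle\mathcal G(z,\sqrt A)\rangle>0.$$

*Case 2: $|x|/t^{1/\alpha}\to\infty$ and $|x|/t\to\bar v\in[0,\infty)$.* Let $G(u)=(2\pi u^2)^{-d/2}e^{-1/2u^2}$. Then
$$p(x,t)=|x|^{-d}\int_0^\infty G'(u)\,P(R_t>|x|u)\,du .$$
The function $|G'(u)|u^{-\alpha}$ is integrable. By (P3), (P4) and dominated convergence, both models satisfy
$$\frac{|x|^{d+\alpha}}t\,p(x,t)\to\int_0^\infty G'(u)\,u^{-\alpha}\Lambda(\bar vu)\,du .$$
This limit is positive, being the integral of $G>0$ against the nonzero positive measure $-d[u^{-\alpha}\Lambda(\bar vu)]$.

*Case 3: $|x|/t\to\infty$.* This case occurs only in (b), where $\ell=t^3/|x|^2\to\infty$. Then $1-\langle e^{-\theta/\ell}\rangle\sim\bar\theta/\ell$, so the two expressions in (14) are asymptotically equal.

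**(c).** For $q>-d$ we have $\langle|x|^q\rangle=\langle|Z|^q\rangle\langle R_t^q\rangle$ and $\langle|v|^q\rangle=\langle|Z|^q\rangle\langle b^q\rangle$. If $q<\alpha$, the result follows from (P1), with uniform integrability supplied by (P2) and (P3).

Otherwise write $\langle R_t^q\rangle=\int_0^tqy^{q-1}P(R_t>y)\,dy$. For $q>\alpha$, substitute $y=tu$. By (P3) and (P4),
$$t^{\alpha-q-1}\langle R_t^q\rangle\to\int_0^1qu^{q-\alpha-1}\Lambda(u)\,du=\frac{\kappa q\langle b^q\rangle}{(q-\alpha)(q-\alpha+1)}.$$
For $q=\alpha$, the range $t^{1/\alpha}\ln t<y<t/\ln t$ contributes $(\alpha-1)\kappa\beta\,t\ln t\,(1+o(1))$ by (P4). The rest is $O(t\ln\ln t)$, by (P3) and the bound $P\le1$.

**(d).** By Case 1, the rescaled densities $F_t(z)=t^{d/\alpha}p(t^{1/\alpha}z,t)$ of both models converge pointwise to the same stable density. Scheffé's lemma gives convergence in total variation.

The $F_t$ are uniformly bounded by (P2) and have bounded first moments by (P3). For $0<\epsilon<1/(d+1)$ we thus have $|F_t\ln F_t|\le KF_t^{1-\epsilon}$. Hölder's inequality gives
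$$\int_{|z|>R}F_t^{1-\epsilon}dz\le\Big(\int|z|F_t\,dz\Big)^{1-\epsilon}\Big(\int_{|z|>R}|z|^{-(1-\epsilon)/\epsilon}dz\Big)^{\epsilon}.$$
The right side vanishes as $R\to\infty$, uniformly in $t$. Bounded convergence on $|z|\le R$ then shows that both entropies equal $(d/\alpha)\ln t+S_0+o(1)$, with the same constant $S_0$. ∎

## Appendix D. Proof of Theorem 2

Consider a Maxwellian Gaussian ensemble with conditional velocity correlation $C$ and conditional position variance $\sigma_t^2\le t^2$. Define
$$\omega_t=\frac t2\Big(1-\frac{\sigma_t^2}{t^2}\Big)=t\int_0^1(1-u)[1-C(tu)]\,du .$$
The triangle inequality for velocity increments in $L^2$ gives $1-C(ns)\le n^2[1-C(s)]$ for integers $n\ge1$. For a HEBP, $1-C$ is concave, so $n^2$ may be replaced by $n$. Hence
$$\omega_{nt}\le n^3\omega_t\ \text{ in general},\qquad\omega_{nt}\le n^2\omega_t\ \text{ for a HEBP}.\tag{16}$$

Suppose that the ensemble matches the walk in the stated range. In (a), set $h_t=1$. In (b), we may assume $\epsilon<1/2$, and we set $h_t=t^{1-2\epsilon}$. Define measures on $[0,\infty)$ by
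$$m_t(B)=\frac{t^\alpha}{h_t}\Big\langle(t/\sigma_t)^d\,;\ \sigma_t>0,\ \frac{t^2\omega_t}{\sigma_t^2h_t}\in B\Big\rangle .$$
At $|x|^2=st^3/h_t$, the Gaussian formula gives exactly
$$\int e^{-sz}m_t(dz)=\frac{t^\alpha p(x,t)}{h_t\,\mathcal G(x,t)}.$$
By the assumed matching and Lemma 3, this converges for all $s$ in some interval $(0,s_1)$. The limit is $a/(1-\langle e^{-s\theta}\rangle)$ in (a) and $\kappa/s$ in (b). These are the Laplace transforms of $a\,dU$ and $\kappa\,dz$.

Fix $s_0\in(0,s_1)$. The measures $e^{-s_0z}m_t(dz)$ have bounded mass, and they are tight because the transform at $s_0/2$ is bounded. Any limit point has the prescribed transform on an interval, and hence everywhere by analyticity. So $m_t$ converges vaguely to $a\,dU$ in (a) and to $\kappa\,dz$ in (b).

Since $h_t/t\to0$, we have $\sigma_t/t\to1$ uniformly wherever $\omega_t/h_t$ is bounded. The measures $t^\alpha h_t^{-1}P(\omega_t/h_t\in\cdot)$ therefore have the same vague limits.

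**(a).** The measure $dU$ has a unit atom at $0$. By (16), for every integer $n$,
$$a\le\liminf_{t\to\infty}t^\alpha P(\omega_t<n^{-3})\le\limsup_{t\to\infty}t^\alpha P(\omega_{nt}\le1)\le a\,U(2)\,n^{-\alpha}.$$
This is false for large $n$.

**(b).** Here $P(\omega_t\le zh_t)\sim\kappa zh_tt^{-\alpha}$ for every $z>0$. By (16),
$$P(\omega_t\le h_t)\le P(\omega_{2t}\le2^jh_t),$$
with $j=3$ in general and $j=2$ for a HEBP. The ratio of the right side to the left tends to $2^{j-\alpha}$. Therefore $\alpha\le j$. ∎

## References

[1] O. Yu. Sliusarenko, S. Vitali, V. Sposini, P. Paradisi, A. Chechkin, G. Castellani and G. Pagnini, Finite-energy Lévy-type motion through heterogeneous ensemble of Brownian particles, arXiv:1807.07883.

[2] S. Vitali et al., Langevin equation in complex media and anomalous diffusion, arXiv:1806.11508.

[3] M. D'Ovidio et al., Centre-of-mass like superposition of Ornstein–Uhlenbeck processes, *Fract. Calc. Appl. Anal.* **21** (2018) 1420.

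[4] C. Bender, Y. A. Butko, M. D'Ovidio and G. Pagnini, Limit theorems for the dynamical foundation of the fractional Brownian motion and related models of anomalous diffusion with random diffusion coefficient and time-dependent random Hurst parameter, arXiv:2411.18775.

[5] J. Ślęzak, R. Metzler and M. Magdziarz, Superstatistical generalised Langevin equation: non-Gaussian viscoelastic anomalous diffusion, arXiv:1710.02222.

[6] V. Zaburdaev, S. Denisov and J. Klafter, Lévy walks, *Rev. Mod. Phys.* **87** (2015) 483.

[7] A. Rebenshtok, S. Denisov, P. Hänggi and E. Barkai, Infinite densities for Lévy walks, arXiv:1408.4479.

[8] A. Vezzani, E. Barkai and R. Burioni, The single big jump principle in physical modelling, arXiv:1804.02932.

[9] S. Petrovskii, A. Mashanova and V. Jansen, Variation in individual walking behavior creates the impression of a Lévy flight, *Proc. Natl. Acad. Sci. USA* **108** (2011) 8704.

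[10] J. Vollmer et al., Universal hyper-scaling relations, power-law tails, and data analysis for strong anomalous diffusion, arXiv:2412.20590.

[11] D. Grahovac, N. N. Leonenko and M. S. Taqqu, Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes, arXiv:1711.09623.

[12] I. Lubashevsky, R. Friedrich and A. Heuer, Realization of Lévy flights as continuous processes, arXiv:0706.4320.

[13] X. Wang, Y. Chen and W. Deng, Lévy-walk-like Langevin dynamics, arXiv:1810.04332.

[14] F. Mainardi, A. Mura and G. Pagnini, The M-Wright function in time-fractional diffusion processes: a tutorial survey, *Int. J. Differ. Equ.* (2010) 104505.

[15] J. Ślęzak, R. Metzler and M. Magdziarz, Codifference can detect ergodicity breaking and non-Gaussianity, arXiv:1903.11905.

[16] V. Pilipauskaitė and D. Surgailis, Joint temporal and contemporaneous aggregation of random-coefficient AR(1) processes, arXiv:1310.5257.

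[17] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed., Wiley, 1971, chapters XI and XIII.

[19] Diffusion via the Boltzmann-BGK moment hierarchy, arXiv:2612.32864.
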